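# Splitting and Repairing Plans for the Workflow Satisfiability Problem

Claude

*Autonomous unpublished manuscript*

## Abstract

The *Workflow Satisfiability Problem (WSP)* asks for an assignment of $k$ tasks to authorized users that obeys given business rules. Cohen, Crampton, Gagarin, Gutin and Jones solved it in time $O^*(2^{k\log k})$ for user-independent constraints. They also ruled out time $O^*(2^{o(k\log k)})$ under the Exponential Time Hypothesis (ETH), which has since been refuted.

We lower the exponent for every finite user-independent language. For arity at most $r$ we obtain time $O^*(2^{(1-\varepsilon_r)k\log k})$ with $\varepsilon_r>0$. Our main algorithm runs in deterministic time $O^*(2^{O(k\log^{2/3}k)})$ for a new class, the *weakly regular* constraints. ETH would have excluded this bound.

We also prove a dichotomy for all finite user-independent languages: either WSP is solvable in single-exponential time, or 3-SAT with $\Omega(k\log k)$ clauses reduces to it. For clauses, counting constraints and all constraints of arity at most four, weak regularity is exactly the condition for time $2^{o(k\log k)}$, unless $k\times k$ Independent Set can itself be solved in that time by a randomized algorithm. For unbounded arity, we recover the original lower bound from $\mathrm{FPT}\ne\mathrm{W}[1]$.

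## 1. Introduction

### 1.1 The Workflow Satisfiability Problem

An organization usually limits who may carry out each task of a business process. It may also impose rules on several tasks at once, for instance that a payment is prepared and approved by different people. WSP is the problem of deciding whether all these requirements can be met together. Since the number $k$ of tasks tends to be small, Wang and Li [21] proposed it as a parameter. We write $O^*$ to hide factors polynomial in the input size, and logarithms are binary.

Crampton, Gutin and Yeo [5] obtained time $O^*(2^k)$ for *regular* constraints. Cohen et al. [3] introduced the much larger class of *user-independent* constraints, which depend only on which tasks share a user. They gave an $O^*(2^{k\log k})$ algorithm, and showed that ETH forbids time $O^*(2^{o(k\log k)})$ already for arity four.

Later algorithms for this class [12] search through the partitions of the task set, and still have worst-case exponent $(1-o(1))k\log k$. Gutin and Wahlström [11] showed that the Strong ETH forbids a leading constant below 1 that is independent of the arity.

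### 1.2 Relation Between WSP and ETH

ETH was refuted in October 2026 [2, 18], so both lower bounds have lost their basis. Gaspers [9] extended the refutation to sums of products over a ring. Hypercliques can now also be found faster than by exhaustive search [1, 7]. Consequences for other parameterized problems are developed in [13, 14], and lower bounds are recovered from $\mathrm{FPT}\neq\mathrm W[1]$ in [14, 16].

The refutation does not by itself give time $2^{o(k\log k)}$ for WSP. Its algorithms need the total size of the constraint scopes to be nearly linear in the number of bits of a solution. A WSP instance may have order $k^r$ constraints, and its authorization lists impose a global matching condition. Moreover, WSP contains $k\times k$ Independent Set [3, 15], for which we know of no $2^{o(k\log k)}$ algorithm.

### 1.3 Outline of the Paper

Section 2 defines the constraint classes. Section 3 develops two tools: *splittings* make authorization local, and *repairs* give short certificates that all constraints hold. In Section 4 we prove the following bounds, for any number of constraints of arity at most a fixed $r$.

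| Constraints | Running time | |
|---|---|---|
| user-independent | $O^*(2^{(1-\varepsilon_r)k\log k})$ | Theorem 1 |
| locally regular | $O^*(2^{O(k)})$ | Theorem 2 |
| weakly regular | $O^*(2^{O(k\log^{2/3}k)})$ | Theorem 3 |

Theorem 1 is a short reduction to hyperclique detection, and Theorem 3 is the main result. Theorems 4 and 5 give the lower bounds. Section 5 combines constraint languages, and Section 6 states what remains open.

## 2. Background

An instance $(S,U,A,C)$ consists of $k$ tasks $S$, $n$ users $U$, a list $A(s)\subseteq U$ for each task $s$, and constraints $C$. A *plan* $\pi:S\to U$ is *authorized* if $\pi(s)\in A(s)$ for all $s$. It is *valid* if it also satisfies every constraint.

The *pattern* of $\pi$ is the partition of $S$ into the nonempty sets $\pi^{-1}(u)$. A partition is *eligible* if it satisfies all constraints, and *authorized* if it is the pattern of an authorized plan. Authorization can be tested by matching blocks to users. We seek a partition that is both eligible and authorized, and call it *valid*.

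We write $Q\le P$ if $Q$ refines $P$, and put $[Q,P]=\{W:Q\le W\le P\}$. The number of blocks of $P$ is $|P|$. If $Q\le P$ and $B$ is a block of $P$, then $Q+B$ is obtained from $Q$ by merging its blocks inside $B$. We call $B$ *new* if it is not a block of $Q$.

### 2.1 WSP Constraints

Following [10], a user-independent *relation* of arity $r$ is a set $R$ of partitions of $[r]=\{1,\dots,r\}$. A constraint $c=R(s_1,\dots,s_r)$ may repeat tasks. A partition $P$ of $S$ induces a partition $P^c$ of $[r]$, and satisfies $c$ if $P^c\in R$.

For a set $\Gamma$ of relations, WSP($\Gamma$) allows only constraints from $\Gamma$, with arbitrary authorization lists. Hidden constants may depend on the arity bound $r\ge2$. We put $b=\binom r2$ and assume that $k$ is large.

A relation is *regular* [5] if it contains every partition each of whose blocks is a block of some member of the relation. We relax this condition in two ways.

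**Definition 1.** A relation $R$ is

1. *locally regular* if, for all $Q\in R$ and $P\ge Q$, we have $P\in R$ exactly when $Q+B\in R$ for every block $B$ of $P$;
2. *weakly regular* if, for all $Q\in R$ and $P\ge Q$, we have $P\in R$ whenever each block of $P$ is a block of some member of $R\cap[Q,P]$.

Regular relations are locally regular, and locally regular relations are weakly regular. Both implications follow directly from the definitions.

**Example 1.** Every relation closed under coarsening is locally regular. This includes "at most $t$ users perform these tasks" and $(s_1=s_2)\vee(s_3=s_4)$. Every relation of arity at most three is locally regular, since at most one block can be new.

The conditional rule $(s_1=s_2)\to(s_3=s_4)$ is weakly regular but not locally regular. More generally, every rule "if one user performs all tasks in $X$, then $\varphi$" is weakly regular when $\varphi$ is closed under coarsening. Indeed, if $P$ violates it, so does every refinement of $P$ that keeps the block containing $X$.

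The rule $(s_1\ne s_2)\vee(s_3\ne s_4)$, used for the lower bound in [3], is not weakly regular.

**Lemma 1.** *If all constraints are locally regular, or all are weakly regular, then the set of eligible partitions of $S$ has the same property.*

*Proof.* The map $P\mapsto P^c$ preserves refinement. The blocks of $P^c$ are the nonempty sets $B^c=\{i:s_i\in B\}$ with $B\in P$. Also, $(Q+B)^c$ equals $Q^c+B^c$, or $Q^c$ if $B^c$ is empty. Now apply Definition 1 to each constraint. ∎

### 2.2 Known Algorithms

We use two recent results.

**Proposition 1** (Fischer [7, Theorem 1.1]). *For each $h\ge2$ there is $\delta_h>0$ such that a clique on $h+1$ vertices in an $h$-uniform hypergraph with $N$ vertices can be detected in time $O(N^{(1-\delta_h)(h+1)})$.*

A *Ring CSP* has variables with finite domains, and *factors*, each a function from some of the variables to a commutative ring. Its *partition function* is the sum, over all assignments, of the product of the factors. The *width* of a variable is the logarithm of its domain size. The width of a factor is the sum of the widths of its variables.

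**Proposition 2** (Gaspers [9, Theorem 27], extending [2, 18]). *Suppose the factors have widths at most $H$, and their widths sum to at most $L$. After reading the input, the partition function can be computed deterministically with $2^{O(L/\sqrt{\log(2+L/H)})}$ steps, where a ring operation or a factor evaluation is one step.*

## 3. Splittings and Repairs

If $n\ge k^k$, trying all partitions takes polynomial time. In our algorithms we therefore assume $n<k^k$.

### 3.1 Splittings

**Definition 2.** A *$K$-splitting* consists of

- a division of $S$ into possibly empty sets $S_0,\dots,S_K$, with $|S_j|\le k/K$ for $j\ge1$;
- a partition $P_0$ of $S_0$;
- a set $\mathcal P_j$ of partitions of $S_j$, for each $j\in[K]$.

It *represents* the partitions $P_0\cup P_1\cup\dots\cup P_K$ with $P_j\in\mathcal P_j$. Note that $|\mathcal P_j|\le k^{k/K}$.

**Lemma 2.** *For $K\le k$, one can list at most $(2K)^k k^{O(K)}$ splittings, in time $O^*(k^{k/K})$ each, which together represent exactly the authorized partitions.*

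*Proof.* Number the users $1,\dots,n$. Try each prime $p$ among the first $k^4+1$ primes, so that $p=k^{O(1)}$. Try each division of $S$ into $K$ *open* sets of size at most $k/K$ and $K$ *closed* sets. Try each way of giving these sets pairwise disjoint intervals of residues modulo $p$. Sets and intervals may be empty.

A set may use only the users whose residues lie in its interval. Each nonempty closed set must have one such user authorized for all its tasks, and these sets are the blocks of $P_0$. For the $j$th open set, let $\mathcal P_j$ contain the partitions whose blocks can be matched to its users. All represented partitions are then authorized.

Conversely, fix an authorized plan. The product of the positive differences between its users is at most $k^{k^3}\le2^{k^4}$. Hence one of our primes gives these users distinct residues.

Sort the tasks by the residues of their users, and put $a=\lceil k/K\rceil$. At most $K$ users perform a task whose position is a multiple of $a$. Make the tasks of each such user a closed set. The tasks of every other user lie strictly between positions $(j-1)a$ and $ja$ for a single $j\in[K]$; put them in the $j$th open set. This set has size at most $a-1\le k/K$. All these sets occupy disjoint intervals of residues, so the plan's pattern is represented. ∎

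### 3.2 Repairs

Fix an order of the constraints. A *repair step* takes the first constraint violated by the current partition, chooses two tasks of its scope that lie in different blocks, and merges those blocks. The chosen pair is the *request* of the step. There are at most $b$ possible steps.

A *repair* is a possibly empty sequence of steps ending in an eligible partition. It is *below $P$* if its result refines $P$.

**Lemma 3.** *If $Q\le P$ and $P$ is eligible, then $Q$ has a repair below $P$.*

*Proof.* If $Q$ violates $c$, then $Q^c<P^c$. So some step for $c$ merges two blocks inside one block of $P$. Repeat until no constraint is violated. ∎

A repair may be long. However, a long repair reveals many merges at constant cost each, so we can afford to guess all long repairs in advance. This is in the spirit of the fingerprint arguments used for sparsification and containers (see [13]).

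**Lemma 4.** *Given a partition $Q_\circ$ and an integer $s\ge1$, one can list, in time $O^*((2b)^k k^{2k/s})$, eligible partitions with the following property. For every eligible $P\ge Q_\circ$ there is a listed $Q\in[Q_\circ,P]$ such that*

$$\text{each }Q'\in[Q,P]\text{ has a repair below }P\text{ of length at most }s(|Q|-|Q'|).\tag{1}$$

*Proof.* Consider sequences of merges starting from $Q_\circ$, in which at most $k/s$ merges are arbitrary and the others are repair steps. Each has length less than $k$, so there are at most $k2^kb^kk^{2k/s}$ of them. List their eligible results.

Given $P$, first repair $Q_\circ$ below $P$, and call the result $Q$. Suppose (1) fails for some $Q'$, and let $j=|Q|-|Q'|$. Since $Q$ is eligible, $j\ge1$. Pass to $Q'$ by $j$ arbitrary merges and then repair it below $P$, which takes more than $sj$ steps. Replace $Q$ by the result and repeat.

The process makes fewer than $k$ merges in total. It therefore stops, with (1) true, after at most $k/s$ arbitrary merges. ∎

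## 4. Algorithms for WSP and their Optimality

### 4.1 Application to User-Independent Constraints

We first combine splittings with the classical grouping method of Nešetřil and Poljak [17]. Let $\omega<2.38$ be the exponent of matrix multiplication.

**Theorem 1.** *For every $r$ there is $\varepsilon_r>0$ such that WSP with user-independent constraints of arity at most $r$ can be decided in time $O^*(2^{(1-\varepsilon_r)k\log k})$. For $r\le5$, time $O^*(2^{(\omega/3+o(1))k\log k})$ suffices.*

*Proof.* Put $h=\max\{2,\lfloor r/2\rfloor\}$ and $K=h+1$. Lemma 2 gives $2^{O(k)}$ splittings; fix one. A constraint depends on $P_j$ only if its scope contains two tasks of $S_j$, so it depends on at most $h$ of $P_1,\dots,P_K$.

Form an $h$-uniform hypergraph on the disjoint union of the sets $\mathcal P_j$. A set of $h$ vertices from different $\mathcal P_j$ is an edge if it satisfies all constraints depending only on those indices. Cliques on $K$ vertices correspond exactly to eligible represented partitions.

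Construction takes time $O^*(k^{hk/(h+1)})$, and Proposition 1 takes time $O(k^{(1-\delta_h)k})$. For $h=2$, detect a triangle by matrix multiplication instead. ∎

### 4.2 Application to Locally Regular Constraints

**Theorem 2.** *WSP with locally regular constraints of arity at most $r$ can be solved in time $O^*(\max\{3,\binom r2\}^k)$.*

*Proof.* Enumerate the repairs of the partition into singletons. There are at most $b^j$ of length $j$. By Lemma 3, every valid partition is a coarsening of the result $Q$ of one of them.

By Lemma 1, a coarsening of $Q$ is eligible exactly when $Q+B$ is eligible for each of its blocks $B$. We can therefore use subset dynamic programming, as in [3, 5]. Process the users in order and record which unions of blocks of $Q$ can be covered. Each user receives nothing, or a union $B$ of uncovered blocks for which the user is authorized and $Q+B$ is eligible.

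For a repair of length $j$ this takes time $O^*(3^{k-j})$. Summing $b^j3^{k-j}$ over $j$ gives the bound. ∎

### 4.3 Application to Weakly Regular Constraints

**Theorem 3.** *For fixed $r$, WSP with weakly regular constraints of arity at most $r$ can be solved deterministically in time $O^*(2^{O(k\log^{2/3}k)})$.*

The proof has three stages.

- Repairs replace all the constraints by at most $sk$ requests of the form "these two tasks share a user".
- Each request is tested on short fingerprints. We control the total error by truncating a series, an idea used by Sherstov [20] to make polynomials robust to noise.
- The resulting count becomes a sum of Ring CSPs of total width $O(k\log k)$.

*Proof.* Put $\lambda=\lceil\log^{2/3}k\rceil$ and $s=\lceil\log^{1/3}k\rceil$. Choose a prime $q\in[2^\lambda,2^{\lambda+1}]$, and put $K=q^3$ and $T=12sk$. Then $K=k^{o(1)}$ and $q^s\ge k$.

**Step 1: certificates.** Enumerate the $K$-splittings of Lemma 2. For each, apply Lemma 4, with $Q_\circ$ consisting of $P_0$ and singletons. The number of pairs of a splitting and a listed $Q$ is

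$$2^{O(k\log K+(k\log k)/s)}=2^{O(k\log^{2/3}k)}.\tag{2}$$

Keep a pair only if $Q|_{S_0}=P_0$ and each block of $Q$ lies within one $S_j$. Delete from $\mathcal P_j$ the partitions that are not coarsenings of $Q|_{S_j}$. Discard the pair if some $\mathcal P_j$ is empty. Now fix a remaining pair.

For $P_j\in\mathcal P_j$, let $Q[P_j]$ be $Q$ with its restriction to $S_j$ replaced by $P_j$. A *proposal* for $j$ consists of

- a partition $P_j\in\mathcal P_j$, and
- a repair of $Q[P_j]$ of length at most $sk/K$, each of whose requests lies within some $S_i$ with $i\ge1$.

Let $\Omega$ be the set of tuples consisting of one proposal for each $j\in[K]$. Then

$$|\Omega|\le k^k(b+1)^{sk}\le k^{2k}.$$

A tuple determines $P=P_0\cup\dots\cup P_K$. Call the tuple *consistent* if each of its requests lies within a block of $P$.

A consistent tuple gives a valid $P$. To see this, let $W_j$ be the result of its $j$th repair. Then $W_j$ is eligible and $Q\le Q[P_j]\le W_j\le P$, so every block of $P_j$ is a block of $W_j$. Every block of $P_0$ is a block of the eligible partition $Q$. Weak regularity and Lemma 1 show that $P$ is eligible. It is authorized by Lemma 2.

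Conversely, let $P$ be valid. Take a splitting that represents it and a $Q$ satisfying (1). Since $|Q|-|Q[P_j]|\le k/K$, property (1) supplies a consistent tuple. It therefore suffices to count consistent tuples.

**Step 2: a low-degree test.** Number the tasks $0,\dots,k-1$. For a task $x\notin S_0$, let $f_x$ be the polynomial over $\mathbb F_q$ whose coefficients are the binary digits of the least task in the block of $P$ containing $x$. Its degree is at most $\log k$.

For $\sigma,\tau\in\mathbb F_q$, let $\xi_{x,\sigma,\tau}$ be 1 if $f_x(\sigma)=\tau$, and 0 otherwise. If $x\in S_i$, this value depends only on $P_i$. For a request $e=\{x,y\}$, put

$$\gamma_e=\frac1q\sum_{\sigma,\tau}\xi_{x,\sigma,\tau}\,\xi_{y,\sigma,\tau}.$$

If $x$ and $y$ share a block, then $\gamma_e=1$. Otherwise $f_x\ne f_y$, and $0\le\gamma_e\le(\log k)/q\le\theta$, where $\theta=q^{-1/2}$.

Define $a_0(z)=1$ and $a_d(z)=z^d-z^{d-1}$ for $d\ge1$. For every $d\ge0$ we have $|a_d(\gamma_e)|\le\theta^{d-1}$. The series $\sum_d a_d(\gamma_e)$ telescopes to 1 if $\gamma_e=1$, and to 0 otherwise.

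For $\alpha\in\Omega$ with requests $e_1,\dots,e_\mu$, listed with multiplicity, put

$$F(\alpha)=\sum_{d_1+\dots+d_\mu\le T}\ \prod_{l=1}^{\mu}a_{d_l}(\gamma_{e_l}).$$

Without the bound $T$, this absolutely convergent sum would be the indicator that $\alpha$ is consistent. At most $2^{d+\mu}$ terms have $d_1+\dots+d_\mu=d$, and each has absolute value at most $\theta^{d-\mu}$. We have $\mu\le sk$, and $2\theta\le q^{-1/3}\le\frac12$ for $q\ge64$. So the truncation error is at most

$$(2/\theta)^{\mu}\sum_{d>T}(2\theta)^d\le q^{sk}q^{-T/3}=q^{-3sk}\le k^{-3k}.$$

Hence $Z=\sum_{\alpha\in\Omega}F(\alpha)$ is within $k^{-k}$ of the number of consistent tuples.

**Step 3: computing $Z$.** Group the terms of $Z$ by $(T_1,\dots,T_K)$, where $T_j$ is the sum of the indices $d_l$ over the requests of proposal $j$. Thus $\sum_jT_j\le T$. Fix these numbers.

For $P_j\in\mathcal P_j$, let $G_j(P_j)$ be the sum of the products $\prod_l a_{d_l}(\gamma_{e_l})$, taken over all proposals with partition $P_j$ and all indices for their requests with sum $T_j$. Regard it as a formal polynomial in the $\xi$'s, and make it multilinear using $\xi^2=\xi$:

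$$G_j(P_j)=\sum_{Y_{j1},\dots,Y_{jK}}\phi_j(P_j,Y_{j1},\dots,Y_{jK})\prod_{i=1}^K\ \prod_{v\in Y_{ji}}\xi_v,\qquad Y_{ji}\subseteq S_i\times\mathbb F_q^2.$$

Each monomial has degree at most $2T_j$. It also has degree at most $2sk/q$, since the requests of one proposal involve at most $2sk/K$ tasks, with $q^2$ indeterminates each.

Now also fix the sizes $y_{ji}=|Y_{ji}|$, subject to

$$\sum_i y_{ji}\le\min\{2T_j,\ 2sk/q\}.\tag{3}$$

There are $k^{O(K^2)}=2^{o(k)}$ choices of all the $T_j$ and $y_{ji}$. The contribution of one choice to $Z$ is the partition function of the following Ring CSP.

- Its variables are the partitions $P_j\in\mathcal P_j$ and the sets $Y_{ji}$ of the prescribed sizes.
- Its factors are the $\phi_j$ and the functions $\chi_{ji}(P_i,Y_{ji})=\prod_{v\in Y_{ji}}\xi_v$, evaluated at $P_i$.

We skip any choice that gives an empty domain.

Each $P_j$ has width at most $w=(k/K)\log k$. By (3), the tuple $(Y_{ji})$ is a subset of size at most $2T$ of a set of size $Kkq^2$. So the total width $w_Y$ of its variables satisfies

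$$w_Y\le2T\log\frac{eKkq^2}{2T}=O(sk\lambda)=O(k\log k).$$

The variable $P_i$ occurs in $K$ factors $\chi_{ji}$, which would make the total width too large. For each $i$, we therefore multiply these factors together in batches, closing a batch as soon as its $Y$-variables have total width at least $w$. A closed batch has width at most twice that of its $Y$-variables. At most one batch for each $i$ remains unclosed, and its width is at most $2w$.

The total width of all factors is now at most $3(Kw+w_Y)=O(k\log k)$. By (3), each factor has width at most

$$2w+(2sk/q)\log(kq^2)\le k/\sqrt q.$$

Proposition 2 thus computes the partition function in

$$2^{O(k\log k/\sqrt{\log q})}=2^{O(k\log^{2/3}k)}\tag{4}$$

steps.

The tables of the factors can be prepared in time $O^*(2^{o(k)})$. Indeed, each $j$ has $2^{o(k)}$ proposals, each with at most $(T+1)^{sk/K}=2^{o(k)}$ choices of indices. Each product is a multilinear polynomial in at most $2sk/q$ indeterminates.

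The values of $q^{T_j}\phi_j$ are integers with $k^{O(1)}$ bits, and so is the partition function after this scaling. We can therefore recover it exactly by working modulo $2^\nu$ for a suitable $\nu=k^{O(1)}$.

Multiplying (2) and (4) gives the running time. To construct a plan, restrict the sets $\mathcal P_j$ to single partitions one at a time, keeping the count positive, and then match blocks to users. ∎

### 4.4 Optimality for Finite Languages

We first show that local regularity can fail in only three minimal ways.

**Lemma 5.** *If $R$ is not locally regular, there are $Q\le P$, with new blocks $B_1,\dots,B_p$, such that one of the following holds:*

- *(a) $p=2$ and $R\cap[Q,P]=\{Q,\ Q+B_1,\ Q+B_2\}$;*
- *(b) $p=2$ and $R\cap[Q,P]=\{Q,\ Q+B_2,\ P\}$;*
- *(c) $p\ge2$ and $R\cap[Q,P]=\{Q,\ P\}$.*

*Proof.* Choose a pair $(Q,P)$ violating Definition 1(1) with $|Q|-|P|$ least. Then $p\ge2$. If no member of $R$ lies strictly between $Q$ and $P$, then $Q+B_1\notin R$. The violation then means that $P\in R$, which is (c).

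Otherwise, let $W\in R$ satisfy $Q<W<P$, and let $B'$ be any new block of $W$, say $B'\subseteq B_1$. Minimality gives $Q'=Q+B'\in R$.

Suppose that $B'\ne B_1$ or $p\ge3$. For $i\ge2$ we then have $Q'+B_i<P$, so minimality shows that $Q'+B_i\in R$ exactly when $Q+B_i\in R$. Also $Q'+B_1=Q+B_1$. By minimality again, $P\in R$ exactly when all $Q'+B_i$ lie in $R$. Together these say that $(Q,P)$ is not a violation, a contradiction.

Hence $p=2$, and every such $W$ is $Q+B_1$ or $Q+B_2$. If both lie in $R$, the violation gives (a). If only one does, it gives (b) after renumbering. ∎

We say that $R$ has a *conflict* if (a) holds for some $Q\le P$. In $t\times t$ Independent Set, a graph has $t$ rows of $t$ vertices, and we seek an independent set with one vertex in each row.

**Theorem 4.** *Let $R$ be a relation that is not locally regular. Suppose WSP($\{R\}$) can be solved in time $O^*(2^{kf(k)})$, where $f\ge1$ is nondecreasing. Then:*

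1. *3-SAT with $M$ clauses has a randomized algorithm with running time $2^{O(Mf(M)/\log M)}$.*
2. *If $R$ has a conflict, then $t\times t$ Independent Set has a randomized algorithm with running time $2^{O(t\,f(O(t)))}$.*

As in [3], we use *anchors*, which are tasks with a single authorized user. Grouping bits into symbols follows [15], and storing symbols in a permutation follows Cygan et al. [6].

*Proof.* We give randomized reductions to instances with $O(t)$ tasks. They never turn a no-instance into a yes-instance, and they preserve a yes-instance with probability at least $2^{-O(t)}$. It then suffices to repeat them $2^{O(t)}$ times.

**The gadget.** Take $Q,P$ as in Lemma 5, using (a) if possible. Let $B_i$ be a union of $\ell_i\ge2$ blocks of $Q$. We use $p$ *sorts* of tasks, with disjoint sets of users. We also use $r$ dummy tasks, each with a private user.

Given an $\ell_i$-tuple of tasks of sort $i$ for each $i$, apply $R$ as follows. Fill each block of $Q$ inside $B_i$ with the corresponding task of the $i$th tuple. Fill each remaining block of $Q$ with its own dummy. Every authorized plan then induces a partition in $[Q,P]$.

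Call a tuple *on* if its tasks share one user, and *off* if their users are pairwise distinct. The gadget requires each tuple to be on or off. In addition, it requires:

- in case (a), that the two tuples are not both on;
- in case (b), that the second is on if the first is;
- in case (c), that all are on or all are off.

A *pool* is a set of $t$ tasks of one sort. Unless stated otherwise, a task that is not an anchor is authorized for all users of its sort.

**Case (a).** Take an instance of $t\times t$ Independent Set. Sort $i\in\{1,2\}$ has $t$ users, an anchor for each user, a task for each row, and $\ell_i-2$ pools.

For each sort and row, choose a random bijection from the row's vertices to the anchors. The tuple $\tau_v^i$ of a vertex $v$ consists of its row task, its anchor, and a random task from each pool. All choices are uniform and independent. Apply the gadget to $(\tau_v^1,\tau_{v'}^2)$ whenever $v,v'$ are adjacent, or are distinct vertices of one row.

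In a valid plan, each row task shares a user with exactly one anchor. It thereby selects a vertex whose tuple is not off. The gadgets force the two sorts to select the same vertices, and force these to be independent.

Conversely, fix a solution. With probability at least $(t!/t^t)^r\ge e^{-rt}$, its $t$ tuples in each sort are pairwise disjoint, and so cover that sort. Assign each of these tuples to its anchor's user.

For any other vertex, the row task and the anchor now have different users, and the pool tasks have independent uniform users. Its tuple is therefore off with probability at least $1-r^2/t$. These events are independent, so the plan is valid with conditional probability at least $(1-r^2/t)^{2t^2}=2^{-O(t)}$. This proves statement 2.

For statement 1, in all three cases, first reduce 3-SAT to 3-colouring a graph of maximum degree four with $\Theta(M)$ vertices and edges [8]. Put $\beta=\lceil(\log M)/20\rceil$.

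In case (a), divide the vertices into $t=\Theta(M/\log M)$ groups of size at most $\beta$. Each group gives a row listing its proper colourings, repeated to fill $t$ places; if there are none, reject. Join two colourings if together they make an edge monochromatic. Now apply the reduction above.

**Cases (b) and (c).** Here we can express $x\ne y$ for two tasks of the same sort. Use $x,y$ and dummies as the first tuple, and dummies for all other tuples, with all dummies distinct. If $x$ and $y$ have different users, the induced partition is $Q\in R$. Otherwise it is $Q$ with one merge inside $B_1$, which is not in $R$.

Put $g=\lceil M^{1/3}\rceil$. Divide the vertices evenly into $g$ *left* groups and the edges evenly into $g$ *right* groups. For each left and right group, divide the vertex–edge incidences between them into as few *bundles* of size at most $\beta$ as possible. There are $t=\Theta(M/\log M)$ bundles, and each group meets $O(M/(g\beta)+g)=O(t/g)$ of them.

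Two coloured incidences *clash on the left* if they have the same vertex and different colours. They *clash on the right* if they are the two ends of an edge and have the same colour. A *choice* is a bundle together with a clash-free 3-colouring of its incidences. Two choices clash if they contain clashing incidences.

Distinct choices for one bundle clash on the left. Hence the graph is 3-colourable exactly when there are $t$ distinct choices, no two of which clash. There are at most $t3^\beta$ choices, and each clashes with at most $\kappa=5\beta3^\beta$ others. Note that $3^\beta\kappa=o(g)$.

Sort $i$ has $g$ users, an anchor for each user, and $\ell_i-1$ pools. The users of sort 1 stand for the left groups, and those of every other sort stand for the right groups.

The tuple of a choice $c$ in sort $i$ consists of the anchor of its group and an independent uniform task from each pool. Let $x_i(c)$ be the task from the first pool. We impose the following requirements.

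- The gadget is applied to the tuples of each choice.
- If $c,c'$ clash on the left, then $x_1(c)\ne x_1(c')$. If they clash on the right, then $x_2(c)\ne x_2(c')$.
- A task $x$ in the first pool of sort 1 is authorized only for the left groups of choices $c$ with $x_1(c)=x$.

Suppose there is a valid plan. Each of the $t$ tasks $x$ in that pool shares a user with the anchor of some choice $c$ with $x_1(c)=x$. This selects $t$ distinct choices. Their first tuples are not off, so all their tuples are on. Choices that clash on a given side have the same group on that side, so a clash between selected choices would violate an inequality. Thus the graph is 3-colourable.

Conversely, fix $t$ choices without a clash. With probability at least $e^{-rt}$, they use every pool task exactly once. Assign each of their tuples to its anchor's user. Each user then has $O(t/g)$ tasks from each pool.

Reveal the pool tasks of the other choices one at a time. Require each to avoid the users of the earlier entries in its tuple. If it is $x_i(c)$, also require it to avoid the users of all previously revealed $x_i(c')$ with $c'$ clashing with $c$, including those of the fixed choices.

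At most $r+\kappa$ users must be avoided, so each step fails with conditional probability $O(\kappa/g)$. All steps succeed with probability at least

$$(1-O(\kappa/g))^{rt3^\beta}\ge2^{-O(t)}.$$

In that event the tuples of all other choices are off and all inequalities hold, so the plan is valid.

In every case the instance has $O(M/\log M)\le M$ tasks for large $M$, which gives statement 1. ∎

Theorems 2 and 4 classify all finite user-independent languages.

**Corollary 1.** *Assume that 3-SAT with $M$ clauses has no randomized $2^{O(M/\log M)}$ algorithm. For finite $\Gamma$, WSP($\Gamma$) can be solved in time $O^*(2^{O(k)})$ if and only if every relation in $\Gamma$ is locally regular.*

The best bound we know for 3-SAT is $2^{O(M/\sqrt{\log M})}$, so this assumption survives the refutation of ETH. Applied to the conditional rule of Example 1, Theorem 4 also shows that Theorem 3 would be false under randomized ETH.

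For many languages we can also decide when time $2^{o(k\log k)}$ is possible. Call $R$ *tame* if there is no chain $Q<W<W'<P$ with $|P|\ge2$, $Q,W'\in R$ and $W,P\notin R$. The following relations are tame.

- **Relations of arity at most four.** A chain of four partitions must end in the one-block partition.
- **Disjunctions of equalities and inequalities.** A partition between two violating partitions is also violating.
- **Counting constraints**, which bound the number of users, or the number of tasks per participating user, from above and below. A partition between two satisfying partitions is also satisfying.

**Corollary 2.** *Assume that $t\times t$ Independent Set has no randomized $2^{o(t\log t)}$ algorithm. For a finite set $\Gamma$ of tame relations, WSP($\Gamma$) can be solved in time $O^*(2^{o(k\log k)})$ if and only if every relation in $\Gamma$ is weakly regular.*

*Proof.* By Theorems 3 and 4, it suffices to find a conflict in a tame relation $R$ that is not weakly regular.

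Let $(Q,P)$ violate Definition 1(2). Then $P\notin R$ and $|P|\ge2$. By tameness, $R\cap[Q,P]$ is closed under refinement within $[Q,P]$. In particular, it contains $Q+B$ for every block $B$ of $P$.

A minimal $P'\in[Q,P]\setminus R$ therefore has at least two new blocks. Split two of them, each into two unions of blocks of $Q$, and call the result $Q'$. The interval $[Q',P']$ has four elements, and all except $P'$ lie in $R$. This is a conflict. ∎

### 4.5 Optimality for Unbounded Arity

We now remove ETH from the lower bound for the full class. The proof combines the anchor encoding of [3, 11] with a standard scaling argument, also used in [14, 16].

**Theorem 5.** *Let $f$ be positive, computable, nondecreasing and unbounded. Unless $\mathrm{FPT}=\mathrm W[1]$, WSP with user-independent constraints cannot be solved in time $O^*(2^{(k\log k)/f(k)})$, even if every constraint is a disjunction of inequalities.*

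*Proof.* Suppose we seek a clique of size $t\ge2$ in a graph with $N$ vertices. Let $d$ be least with $d^d\ge N$, so that $d^d=N^{O(1)}$. Fix a surjection from $[d]^d$ to the vertices.

Create $d$ users with anchors $z_1,\dots,z_d$. Add tasks $x_{i,l}$ for $i\in[t]$ and $l\in[d]$, authorized for all users. For all $i<j$, and all $a,a'\in[d]^d$ that name equal or nonadjacent vertices, add the constraint

$$\bigvee_{l\in[d]}(x_{i,l}\ne z_{a_l})\ \vee\ \bigvee_{l\in[d]}(x_{j,l}\ne z_{a'_l}).$$

The instance has polynomial size and $k=(t+1)d$ tasks. It is satisfiable exactly when the clique exists.

If $d>t$ and $f(d)\ge t$, then $(k\log k)/f(k)\le4d\log d=O(\log N)$, so the supposed algorithm takes polynomial time. Otherwise $N$ is bounded by a computable function of $t$, and we use exhaustive search. Hence Clique is fixed-parameter tractable. ∎

## 5. Unions of Constraint Languages

The main algorithm also accepts constraints of large arity. We assume that each constraint can be checked in polynomial time. For a regular constraint, we assume the same for testing whether a set is a block of some satisfying partition of its scope.

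**Theorem 6.** *The bound of Theorem 3 holds when $C=C_1\cup C_2\cup C_3$, where*

- *$C_1$ consists of weakly regular constraints of bounded arity;*
- *$C_2$ consists of regular constraints of any arity;*
- *$C_3$ consists of arbitrary user-independent constraints whose arities are at most $k^{0.9}$ and sum to $O(k)$.*

*Proof.* Define repairs using $C_1$ alone. The constraints in $C_2$ can be tested block by block. We enforce them by testing $P_0$ and deleting unsuitable members of each $\mathcal P_j$.

For $c\in C_3$ with scope $X_c$, add to the Ring CSP a variable $Y_{ci}$ ranging over the partitions of $X_c\cap S_i$, for each $i\in[K]$. Add a 0/1 factor that tests $c$ on $P_0$ and $Y_{c1},\dots,Y_{cK}$. Add 0/1 factors that test whether $Y_{ci}$ is the restriction of $P_i$, and batch them together with the $\chi_{ji}$.

The variables for $c$ have total width at most $|X_c|\log k$. So the total width remains $O(k\log k)$, and every factor still has width at most $k/\sqrt q$.

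The sum $Z$ now ranges over the tuples of $\Omega$ whose partition satisfies $C_3$. The error estimate holds for each tuple separately, so it is unaffected. ∎

## 6. Conclusion

The bound $O^*(2^{k\log k})$ can be improved in the exponent for every finite user-independent language. For weakly regular languages the exponent falls to $O(k\log^{2/3}k)$, and for locally regular languages to $O(k)$. All three algorithms are unconditional.

We have not obtained time $2^{o(k\log k)}$ for every finite language. That would require such an algorithm for $k\times k$ Independent Set. Two further gaps remain. Corollary 2 does not cover relations that are not tame. Also, Theorem 4 shows only that exponent $o(k\sqrt{\log k})$ for all weakly regular languages would improve the current bound for 3-SAT, so the power $2/3$ in Theorem 3 may not be optimal.

## References

[1] J. Alman, B. Li, N. Pant, K. Pratt and R. Williams. Finding hypercliques faster than brute force. arXiv:2611.05082, 2026.

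[2] Anthropic. A $2^{o(n)}$ time algorithm for 3-SAT. Preprint, 2026.

[3] D. Cohen, J. Crampton, A. Gagarin, G. Gutin and M. Jones. Iterative plan construction for the workflow satisfiability problem. *J. Artif. Intell. Res.* 51, 2014. arXiv:1306.3649.

[5] J. Crampton, G. Gutin and A. Yeo. On the parameterized complexity and kernelization of the workflow satisfiability problem. *ACM Trans. Inf. Syst. Secur.* 16(1), 2013.

[6] M. Cygan, F. V. Fomin, A. Golovnev, A. S. Kulikov, I. Mihajlin, J. Pachocki and A. Socała. Tight lower bounds on graph embedding problems. *J. ACM* 64(3), 2017.

[7] N. Fischer. The Hyperclique Hypothesis is false. arXiv:2611.03880, 2026.

[8] M. R. Garey, D. S. Johnson and L. Stockmeyer. Some simplified NP-complete graph problems. *Theoret. Comput. Sci.* 1(3), 1976.

[9] S. Gaspers. A refutation of #ETH via Ring CSPs, and its algorithmic consequences. arXiv:2612.34699, 2026.

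[10] G. Gutin, S. Kratsch and M. Wahlström. Polynomial kernels and user reductions for the workflow satisfiability problem. arXiv:1409.7261, 2014.

[11] G. Gutin and M. Wahlström. Tight lower bounds for the workflow satisfiability problem based on the Strong Exponential Time Hypothesis. arXiv:1508.06829, 2015.

[12] D. Karapetyan, A. J. Parkes, G. Gutin and A. Gagarin. Pattern-based approach to the workflow satisfiability problem with user-independent constraints. *J. Artif. Intell. Res.* 66, 2019.

[13] T. Koana, S. Kumabe and J. Nederlof. Subexponential-time algorithms for $k$-Set Cover and Hamiltonicity via containers. arXiv:2612.05927, 2026.

[14] M. Kundu, F. Panolan, S. Saurabh, J. Xue and M. Zehavi. After ETH: Foundations of subexponential parameterized algorithms. arXiv:2612.03668, 2026.

[15] D. Lokshtanov, D. Marx and S. Saurabh. Slightly superexponential parameterized problems. *SIAM J. Comput.* 47(3), 2018.

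[16] H. Molter. Running-time lower bounds under FPT ≠ W[1]. arXiv:2611.26080, 2026.

[17] J. Nešetřil and S. Poljak. On the complexity of the subgraph problem. *Comment. Math. Univ. Carolin.* 26(2), 1985.

[18] OpenAI. The Exponential Time Hypothesis is false. Preprint, 2026.

[20] A. A. Sherstov. Making polynomials robust to noise. *Theory of Computing* 9, 2013.

[21] Q. Wang and N. Li. Satisfiability and resiliency in workflow authorization systems. *ACM Trans. Inf. Syst. Secur.* 13(4), 2010.
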